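\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{\textbf{Extension of distributions of moderate growth
by Taylor subtraction.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be any closed subset of a manifold $M$. By a theorem of
N.~V.~Dang, three properties of a distribution on $M\setminus X$ are
equivalent: it has moderate growth along $X$, it extends to $M$, it can
be renormalized by counterterms supported on $X$. The original proof uses
the Hahn--Banach theorem and the Whitney extension theorem. We give a
short proof which uses neither. One explicit series produces both the
extension and the counterterms, and its convergence follows from Taylor's
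formula.
\end{abstract}

\tableofcontents

\section*{Introduction.}

The idea of this note can be seen on a variant of Hadamard's finite part.
Let $X\subset[0,1]$ be the triadic Cantor set. The function $d(x,X)^{-1}$
is integrable on none of the gaps of $X$. For each $x$, let $a(x)$ be a
point of $X$ nearest to $x$, and consider
\begin{equation}\label{cantor}
\varphi\longmapsto
\int_{[0,1]\setminus X}\frac{\varphi(x)-\varphi(a(x))}{d(x,X)}\,dx .
\end{equation}
The integrand is bounded by $\sup|\varphi'|$, and the subtracted term is
zero if $\varphi$ vanishes on $X$. Hence (\ref{cantor}) is a distribution
which extends $d(x,X)^{-1}$ from $[0,1]\setminus X$ to $\R$. If we
integrate only over $\{d(x,X)>\varepsilon\}$, the subtracted term gives a
finite combination of Dirac masses at points of $X$, that is, a
\emph{counterterm}. In general the function $\varphi\circ a$ is not even
continuous. What matters is only that it is close to $\varphi$ near $X$.
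We shall see that the same subtraction, with Taylor polynomials in place
of values, works for every closed set and every distribution of moderate
growth.

\textbf{Throughout, $M$ is a smooth paracompact manifold of dimension $n$
and $X\subset M$ is an arbitrary closed subset.} Distributions are
continuous linear forms on test functions.

\paragraph{The growth condition and the main theorem.}
Let $d$ be the distance of a Riemannian metric on $M$. We write
$\Vert\varphi\Vert_m$ for the $C^m$ norm, which on $\R^n$ is
$\sup_{x,\,|\alpha|\leqslant m}|\partial^\alpha\varphi(x)|$. For functions
supported in a fixed compact subset of $M$, all choices of $C^m$ norm are
equivalent.

\begin{defi}
We say that $t\in\D'(M\setminus X)$ has moderate growth along $X$ if every
relatively compact open set $U\subset M$ admits constants
$m\in\mathbb{N}$ and $C,s\geqslant0$ with
\begin{equation}\label{growth}
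|t(\varphi)|\leqslant C\left(1+d(\supp\varphi,X)^{-s}\right)
\Vert\varphi\Vert_m,\qquad \varphi\in\D(U\setminus X).
\end{equation}
\end{defi}

\textbf{Remark}: In \cite{Dang} the definition is phrased with seminorms
$\sup|P\varphi|$, where $P$ is a differential operator, and is then used
in the form (\ref{growth}). The two forms agree. On $\D(U)$, each such
seminorm is bounded by a $C^m$ norm. Conversely, the standard Sobolev and
elliptic estimates give
$\Vert\varphi\Vert_m\leqslant C\sup|(1+\Delta)^k\varphi|$ on $\D(U)$, where
$\Delta\geqslant0$ is the Laplacian and $2k>m+n/2$.

\medskip
Our aim is a simpler proof of \cite[Theorem 0.1]{Dang}:

\begin{thm}[Dang]\label{main}
For $t\in\D'(M\setminus X)$, the following are equivalent:
\begin{enumerate}
\item $t$ has moderate growth along $X$;
\item $t$ is the restriction of a distribution on $M$;
\item there exist, for $\lambda\in(0,1]$, functions
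$\beta_\lambda\in C^\infty(M)$ vanishing near $X$ and distributions
$c_\lambda\in\D'(M)$ \textbf{supported on} $X$ such that, as
$\lambda\to0$, $\beta_\lambda\to1$ on $M\setminus X$ and
$t\beta_\lambda-c_\lambda$ converges in $\D'(M)$ to an extension of $t$.
\end{enumerate}
\end{thm}

The proof occupies Section \ref{proofsection} and gives a little more.
The functions $\beta_\lambda$ do not depend on $t$, and they equal $1$ on
any given compact subset of $M\setminus X$ for small $\lambda$. Each
$c_\lambda$ is a locally finite combination of \textbf{derivatives of
Dirac masses} at points of $X$. In Section \ref{operatorsection}, which
the proof does not need, we observe that our local formula is a linear
extension operator of the least possible order. The applications to
quantum field theory given in \cite{Dang} are not discussed here.

\paragraph{Related works.}
Extendible distributions were studied by {\L}ojasiewicz
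\cite{Lojasiewicz}, Malgrange \cite{Malgrange} and Kashiwara
\cite[Section 3]{Kashiwara}. Extension across a point under a scaling
hypothesis is treated by Meyer \cite{Meyer} and by Brunetti--Fredenhagen
\cite{BF}. The closest work is \cite{Dang} (see also \cite{DH}), whose
proof was written out in full detail by Gali \cite[Chapter 5]{Gali}. That
proof has four stages:
\begin{enumerate}
\item[(a)] a cut-off lemma and a dyadic sum reduce (\ref{growth}) to the
case $s=0$;
\item[(b)] the Hahn--Banach theorem gives an extension;
\item[(c)] a density lemma extends $t$ to the ideal of $C^m$ functions
which are flat on $X$;
\item[(d)] the Whitney extension theorem gives a continuous projection of
$C^m$ onto this ideal, from which the counterterms are built.
\end{enumerate}
We keep from (a) the dyadic shells around $X$ and the use of Taylor's
formula to compensate the growth of $t$. But we apply the estimate to
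Taylor remainders of an \emph{arbitrary} test function. It then yields
claim (3) directly, and stages (b), (c) and (d) disappear.

The device of attaching to each small cell the Taylor polynomial at a
nearby point of $X$ is due to Whitney \cite{Whitney}, and cut-offs built
from a lattice are classical \cite[Chapter I]{Ideals}. Partitions of unity
of Whitney type have also been used to extend distributions in H\"older
spaces of negative order, see for instance \cite[Appendix A]{CG}. However,
we neither use nor reprove Whitney's theorem. Its substance is that the
polynomials glue to a function which is differentiable across $X$, and
this requires comparing the polynomials of neighbouring cells. As in
(\ref{cantor}), we need no such regularity, and each polynomial is
compared only with the test function itself.

\section{Proof of the extension theorem.}\label{proofsection}

The implication $(3)\Rightarrow(2)$ is trivial. A distribution on $M$ has
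finite order on each relatively compact open set, which gives
$(2)\Rightarrow(1)$ with $s=0$. It remains to prove $(1)\Rightarrow(3)$.

\subsection{Taylor subtraction in a chart.}

\paragraph{The hypothesis in coordinates.}
Let $U\subset M$ be a \emph{coordinate cube}, by which we mean a
relatively compact open set identified with $(0,1)^n$ by a chart defined
near $\overline U$. We equip $\R^n$ with the norm $|x|=\max_i|x_i|$ and set
\[
\Omega=U\setminus X\subset(0,1)^n,\qquad Y=\R^n\setminus\Omega,\qquad
r(x)=\min_{y\in Y}|x-y| .
\]
A path in $M$ from $x\in\Omega$ to $X$ must leave $\Omega$. Until it first
does so it stays in $\overline U$, where Riemannian and coordinate lengths
are comparable. Hence $d(x,X)\geqslant\kappa\,r(x)$ on $\Omega$ for some
$\kappa>0$, and (\ref{growth}) provides a constant $A$ such that
\begin{equation}\label{local}
|t(\varphi)|\leqslant A\,\varepsilon^{-s}\Vert\varphi\Vert_m
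\quad\text{whenever }0<\varepsilon\leqslant1\text{ and }
\supp\varphi\subset\{r\geqslant\varepsilon\}.
\end{equation}

\begin{thm}\label{euclid}
Let $\Omega\subset(0,1)^n$ be open, let $t\in\D'(\Omega)$ satisfy
(\ref{local}), and let $N>m+s$ be an integer. For $J\geqslant0$ there are
functions $b_J\in\D(\Omega)$, equal to $1$ on
$\{r\geqslant3\cdot2^{-J}\}$, and distributions $e_J$ supported on finite
subsets of $Y$, such that $tb_J-e_J$ converges in $\D'(\R^n)$, as
$J\to\infty$, to an extension $\mathcal{R}t$ of $t$ of order at most $N$.
\end{thm}

\begin{proof}
We write $\varepsilon_j=2^{-j}$. The constants implied by $\lesssim$ depend
only on $n$, $N$ and the function $\theta$ chosen below.

\textbf{Step 1}, the cells. Fix $\theta\in\D((-1,1)^n)$ with
$\sum_{k\in\mathbb{Z}^n}\theta(x-k)=1$. (Take a nonnegative element of
$\D((-1,1)^n)$ which is positive on $[-\frac12,\frac12]^n$, and divide it
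by the sum of its integer translates.) For $j\geqslant0$ set
\[
\theta_{jk}(x)=\theta(2^jx-k),\qquad
b_j=\sum_{k\,:\;r(\varepsilon_jk)\geqslant2\varepsilon_j}\theta_{jk}.
\]
The function $\theta_{jk}$ is supported in
$\{|x-\varepsilon_jk|<\varepsilon_j\}$, and for fixed $j$ a point lies in
at most $2^n$ of these cubes. Since $r$ is $1$-Lipschitz, $b_j$ is
supported in $\{r\geqslant\varepsilon_j\}$ and equals $1$ on
$\{r\geqslant3\varepsilon_j\}$. Moreover
$|\partial^\alpha b_j|\lesssim\varepsilon_j^{-|\alpha|}$ for
$|\alpha|\leqslant m$, and $b_0=0$ because $r\leqslant1$. For
$j\geqslant1$, the functions $\psi_{jk}=(b_j-b_{j-1})\theta_{jk}$ therefore
satisfy
\begin{equation}\label{cells}
\sum_{j=1}^J\sum_k\psi_{jk}=b_J,\qquad
\supp\psi_{jk}\subset\{\varepsilon_j\leqslant r\leqslant6\varepsilon_j\},
\qquad |\partial^\alpha\psi_{jk}|\lesssim\varepsilon_j^{-|\alpha|}
\end{equation}
for $|\alpha|\leqslant m$. For each $j$ we keep only the finitely many $k$
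with $\psi_{jk}\neq0$. The support of $\psi_{jk}$ has diameter at most
$2\varepsilon_j$, so we can choose $a_{jk}\in Y$ such that
$|x-a_{jk}|\leqslant8\varepsilon_j$ on this support.

\textbf{Step 2}, the estimate. For $\varphi\in\D(\R^n)$, let
\[
T_{jk}\varphi(x)=\sum_{|\gamma|<N}
\partial^\gamma\varphi(a_{jk})\frac{(x-a_{jk})^\gamma}{\gamma!},
\qquad
\varphi_j=\sum_k\psi_{jk}\,(\varphi-T_{jk}\varphi).
\]
By Taylor's formula, for $|\alpha|\leqslant m$,
\[
|\partial^\alpha(\varphi-T_{jk}\varphi)|\lesssim
\varepsilon_j^{N-|\alpha|}\Vert\varphi\Vert_N
\quad\text{on }\supp\psi_{jk}.
\]
At most $2^n$ terms of $\varphi_j$ contribute at any point, so the Leibniz
rule and (\ref{cells}) give
$\Vert\varphi_j\Vert_m\lesssim\varepsilon_j^{N-m}\Vert\varphi\Vert_N$. As
$\varphi_j$ is supported in $\{r\geqslant\varepsilon_j\}$, hypothesis
(\ref{local}) yields
\begin{equation}\label{key}
|t(\varphi_j)|\lesssim A\,2^{-j(N-m-s)}\Vert\varphi\Vert_N .
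\end{equation}

\textbf{Step 3}, the sum. Since $N>m+s$, estimate (\ref{key}) shows that
\begin{equation}\label{formula}
\mathcal{R}t(\varphi)=\sum_{j=1}^\infty t(\varphi_j)
=\sum_{j=1}^\infty\sum_k t\big(\psi_{jk}\,(\varphi-T_{jk}\varphi)\big)
\end{equation}
converges and defines a distribution of order at most $N$ on $\R^n$. By
(\ref{cells}), the sum over $j\leqslant J$ equals
$t(b_J\varphi)-e_J(\varphi)$, where
\[
e_J(\varphi)=\sum_{j=1}^J\sum_k t(\psi_{jk}\,T_{jk}\varphi).
\]
This is a finite linear combination of the numbers
$\partial^\gamma\varphi(a_{jk})$, so $e_J$ is supported on a finite subset
of $Y$. Finally, if $\varphi\in\D(\Omega)$, then $e_J(\varphi)=0$, and
$b_J\varphi=\varphi$ for large $J$. Hence $\mathcal{R}t(\varphi)=t(\varphi)$.
\end{proof}

\subsection{From charts to the manifold.}

Assume (1). Choose a locally finite cover of $M$ by coordinate cubes $U_i$
and a partition of unity $\chi_i\in\D(U_i)$. Theorem \ref{euclid}, applied
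to $t$ on $\Omega_i=U_i\setminus X$, gives $b^i_J$, $e^i_J$ and
$\mathcal{R}_it$, which we restrict to $U_i$. The restriction of $e_J^i$
is supported in $U_i\setminus\Omega_i=U_i\cap X$. For
$2^{-J-1}<\lambda\leqslant2^{-J}$ set
\[
\beta_\lambda=\sum_i\chi_i\,b^i_J,\qquad c_\lambda=\sum_i\chi_i\,e^i_J .
\]
These sums are locally finite, so $\beta_\lambda$ is smooth and vanishes
near $X$, and $c_\lambda$ is a distribution supported on $X$. A compact
set $K\subset M\setminus X$ meets finitely many of the sets $\supp\chi_i$,
each in a compact subset of $\Omega_i$. Hence $\beta_\lambda=1$ on $K$ for
small $\lambda$. Lastly,
\[
t\beta_\lambda-c_\lambda=\sum_i\chi_i\,(tb^i_J-e^i_J)
\underset{\lambda\to0}{\longrightarrow}\sum_i\chi_i\,\mathcal{R}_it
\quad\text{in }\D'(M),
\]
and on $M\setminus X$ the limit equals $\sum_i\chi_it=t$. This establishes
(3) and completes the proof of Theorem \ref{main}.\qed

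\section{The extension operator and its order.}\label{operatorsection}

The functions $\psi_{jk}$ and the points $a_{jk}$ do not depend on $t$. For
fixed $N$, formula (\ref{formula}) is therefore an explicit \textbf{linear}
extension operator on the space of all $t\in\D'(\Omega)$ which satisfy
(\ref{local}) for some $A,m,s$ with $m+s<N$, and on their linear
combinations. Summing (\ref{key}) over $j>J$ also gives a rate of
convergence:
\[
|(\mathcal{R}t-tb_J+e_J)(\varphi)|\leqslant
C\,A\,2^{-J(N-m-s)}\Vert\varphi\Vert_N ,
\]
where $C$ depends only on $n,N,m,s,\theta$, and not on $\Omega$. The
following example shows that the condition $N>m+s$ cannot be weakened when
$s>0$.

\begin{ex}
Let $\Omega=(0,1)$, $s>0$ and
$t(\varphi)=\sum_{j\geqslant1}2^{js}\varphi^{(m)}(2^{-j})$. If
$\supp\varphi\subset\{r\geqslant\varepsilon\}$, only the terms with
$2^{-j}\geqslant\varepsilon$ contribute, so (\ref{local}) holds. Choose
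$h\in\D((\frac34,\frac54))$ with $h^{(m)}(1)=1$, and set
$h_J(x)=\sum_{j=1}^J2^{-jN}h(2^jx)$. The terms have disjoint supports in
$\Omega$, hence $\Vert h_J\Vert_N\leqslant\Vert h\Vert_N$. If
$N\leqslant m+s$, then
\[
t(h_J)=\sum_{j=1}^J2^{j(m+s-N)}\geqslant J,
\]
so $t$ has no extension to $\R$ of order at most $N$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BF} R.~Brunetti and K.~Fredenhagen, \emph{Microlocal analysis and
interacting quantum field theories: renormalization on physical
backgrounds}, Comm. Math. Phys. \textbf{208} (2000), 623--661.

\bibitem{CG} I.~Chevyrev and M.~Gubinelli, \emph{Large field problem in
coercive singular PDEs}, arXiv:2510.20716.

\bibitem{Dang} N.~V.~Dang, \emph{Extension of distributions, scalings and
renormalization of QFT on Riemannian manifolds}, arXiv:1411.3670.

\bibitem{DH} N.~V.~Dang and E.~Herscovich, \emph{Renormalization of quantum
field theory on Riemannian manifolds}, Rev. Math. Phys. \textbf{31} (2019),
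1950017.

\bibitem{Gali} V.~Gali, \emph{Quantum field theory and renormalization \`a
la St\"uckelberg--Petermann--Epstein--Glaser}, thesis, Universidad de
Buenos Aires, 2015, arXiv:1609.09193.

\bibitem{Kashiwara} M.~Kashiwara, \emph{The Riemann--Hilbert problem for
holonomic systems}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984),
319--365.

\bibitem{Lojasiewicz} S.~{\L}ojasiewicz, \emph{Sur le probl\`eme de la
division}, Studia Math. \textbf{18} (1959), 87--136.

\bibitem{Malgrange} B.~Malgrange, \emph{Division des distributions. I:
distributions prolongeables}, S\'eminaire Schwartz \textbf{4} (1959--1960),
exp.~21, 1--5.

\bibitem{Ideals} B.~Malgrange, \emph{Ideals of differentiable functions},
Oxford University Press, 1966.

\bibitem{Meyer} Y.~Meyer, \emph{Wavelets, vibrations and scalings}, CRM
Monograph Series \textbf{9}, American Mathematical Society, 1998.

\bibitem{Whitney} H.~Whitney, \emph{Analytic extensions of differentiable
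functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36}
(1934), 63--89.

\end{thebibliography}

\end{document}
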